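\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lema}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\toP}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\toL}{\stackrel{\mathcal{L}}{\longrightarrow}}
\newcommand{\qedd}{\hfill$\Box$}

\title{A short proof of the limit theory for the nonparametric test\\
for a constant beta between It\^o semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof that the high-frequency test statistic of Rei{\ss},
Todorov and Tauchen is asymptotically standard normal when beta is constant, and that
after rescaling it converges to a weighted dispersion of beta otherwise. The level of
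beta may be known or estimated. Under the null the statistic is reduced to a sum of
i.i.d.\ variables. Under the alternative its limit follows from dominated convergence.
The proof dispenses with two of the original hypotheses: the blocks need not grow
faster than $n^{1/4}$, and the drifts need not be semimartingales.
\end{abstract}

\section{Introduction}

This paper concerns the problem of deciding, from discrete observations on a fixed time
interval, whether the process $\beta$ is constant in the model
\begin{equation}\label{eq:XY}
\begin{split}
X_t&=X_0+\int_0^t\alpha^X_s\,ds+\int_0^t\sigma_s\,dW_s+J^X_t,\\
Y_t&=Y_0+\int_0^t\alpha^Y_s\,ds+\int_0^t\beta_s\sigma_s\,dW_s
      +\int_0^t\ts_s\,d\tW_s+J^Y_t.
\end{split}
\end{equation}
Here $W$ and $\tW$ are independent Brownian motions, and $J^X$, $J^Y$ are jump processes
of finite variation. In financial applications $Y$ is a log-price, $X$ is a factor such
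as the market, and $\beta$ is the loading of the first on the second. Rei{\ss}, Todorov
and Tauchen (2015), henceforth RTT, proposed a test that adds up centered squared
correlations between the factor and the regression residual over short blocks. Their main
result, Theorems 1 and 2 of their paper, gives the limit of this statistic under the null
and under the alternative. We prove both theorems, under weaker hypotheses.

Our argument runs as follows. A change of measure removes the drifts, and one pathwise
inequality controls the jumps and the truncation. It follows that the realized covariance
matrices of all blocks are simultaneously close to the block averages of the spot
covariance matrix. This settles the alternative. Under the null, it lets us regard the
reciprocals of the denominators as bounded predictable weights. The conditional mean of a
numerator is that of the sample covariance of the squared factor and residual returns,
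which is easily seen to be small. Each term of the statistic can then be replaced by a
fixed function of the Brownian increments in its block, and these functions are i.i.d.

The simplification has three main sources. First, because the weights are predictable, we
need only their consistency. No rate is required for them, for the Gaussian
approximation, or for the variance of the numerators. Second, small denominators are
excluded once, for every block and every trial value of beta. Third, jumps are removed
before the estimate of beta is inserted, and the insertion is handled by an exact
identity. The proof in RTT has eight lemmas and sixteen steps. It draws on a martingale
central limit theorem, on the stable limit theorem for truncated variation, and on the
exact law of the Gaussian sample correlation. Ours has three short lemmas, five steps for
the null and a direct passage to the limit for the alternative. Apart from localization
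and basic stochastic calculus, it uses only Lyapunov's central limit theorem.

Several ingredients come from earlier work. First, the statistic, the idea of lagging the
denominator to make it predictable, and the local Gaussian picture are due to RTT. Our
bound \eqref{eq:center} has the same order as their Lemma 2, but is derived differently.
Second, we take the removal of drift by a change of measure from Mykland and Zhang (2009).
Third, truncation goes back to Mancini (2009), and estimates like our
Lemma~\ref{lem:trunc} appear in Jacod and Protter (2012), Jacod and Rosenbaum (2013) and
RTT. Uniform approximation of local averages of the spot covariance is used by Li, Todorov
and Tauchen (2017) to handle functionals that are singular at degenerate matrices.
Finally, coupling block estimators with functionals of Brownian increments is the theme of
Jacod, Li and Liao (2021) and, for spot betas, of Bollerslev, Li and Ren (2024). We know
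of no proof of the two theorems other than the original one. RTT also study minimax
separation rates, a separate question that we do not take up.

Section~\ref{sec:setup} gives the assumptions and Section~\ref{sec:main} the results.
Section~\ref{sec:concl} concludes, and Section~\ref{sec:proofs} contains the proofs.
Numbered statements of RTT refer to arXiv:1403.0349.

\section{Setup and notation}\label{sec:setup}

We work on a filtered space $(\Omega,\F,(\F_t),\PP)$ carrying the Brownian motion
$\mathbf W=(W,\tW)^\top$ and a Poisson measure $\mu$ on $\mathbb R_+\times\mathbb R$ with
compensator $dt\otimes dx$. We write $\widetilde\mu$ for the compensated measure. The
jump parts in \eqref{eq:XY} are
\[
J^X_t=\int_0^t\!\!\int\delta^X(s,x)\,\mu(ds,dx),\qquad
J^Y_t=\int_0^t\!\!\int\delta^Y(s,x)\,\mu(ds,dx).
\]
Each volatility $v\in\{\sigma,\ts\}$ is an It\^o semimartingale,
\begin{equation}\label{eq:vol}
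v_t=v_0+\int_0^t\alpha^v_s\,ds+\int_0^t(g^v_s)^\top d\mathbf W^v_s
+\int_0^t\!\!\int\kappa(\delta^v)\,d\widetilde\mu
+\int_0^t\!\!\int\big(\delta^v-\kappa(\delta^v)\big)\,d\mu,
\end{equation}
where $\mathbf W^v=(W,\tW,W^v)^\top$ is a three-dimensional Brownian motion and $\kappa$
is a continuous truncation function.

\medskip\noindent\textbf{Assumption A.}
\begin{itemize}\itshape
\item[(a)] The processes $\sigma$, $\ts$ and their left limits do not vanish.
\item[(b)] The processes $\beta$, $\alpha^X$, $\alpha^Y$, $\alpha^v$, $g^v$ are adapted
and c\`adl\`ag. The functions $\delta^X$, $\delta^Y$, $\delta^v$ are predictable.
\item[(c)] There are $r\in[0,1]$, stopping times $\tau_m\uparrow\infty$ and deterministic
functions $\gamma_m,\gamma'_m\ge0$ with $\int(\gamma_m^r+\gamma_m'^{\,2})\,dx<\infty$
such that, for $t\le\tau_m$,
\[
|\delta^X(t,x)|\wedge1+|\delta^Y(t,x)|\wedge1\le\gamma_m(x),\qquad
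|\delta^\sigma(t,x)|\wedge1+|\delta^{\ts}(t,x)|\wedge1\le\gamma'_m(x).
\]
\end{itemize}
As usual, $|x|^0$ means $1_{\{x\ne0\}}$. This is the assumption of RTT without their
requirement that $\alpha^X$ and $\alpha^Y$ be It\^o semimartingales.

\section{Main results}\label{sec:main}

The pair $(X,Y)$ is observed at the times $i/n$, $0\le i\le n$, and
$\Delta_iX=X_{i/n}-X_{(i-1)/n}$. The null hypothesis is the event
\[
\Omega^c=\{\beta_t=\beta_0\text{ for almost every }t\in[0,1]\}.
\]
We write $T_n\toL Z$ \emph{on} $\Omega^c$ if $\E[f(T_n)1_F]\to\PP(F)\,\E f(Z)$ for all
bounded continuous $f$ and all events $F\subset\Omega^c$. The case $F=\Omega^c$ is
convergence in law in restriction to $\Omega^c$. Throughout, $Z$ is standard normal.

\subsection{The test statistics}

Take integers $k=k_n$ with $k\to\infty$ and $h=k/n\to0$, and let $N=\lfloor n/k\rfloor$.
For $1\le j\le N$, block $j$ consists of the indices $I_j=\{(j-1)k+1,\dots,jk\}$, and
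\[
[z]_j=\frac1k\sum_{i\in I_j}z_i
\]
is the block average of a sequence $(z_i)$. Fix $\alpha>0$ and $\varpi\in(0,1/2)$, and
put $u=\alpha n^{-\varpi}$. The normalized truncated increments and their block
covariance matrices are
\[
\widehat\zeta_i=\sqrt n\,(\Delta_iX,\Delta_iY)^\top
1_{\{|\Delta_iX|\vee|\Delta_iY|\le u\}},\qquad
\widehat c_j=[\widehat\zeta\,\widehat\zeta^\top]_j .
\]
For a symmetric $2\times2$ matrix $c$ and $b\in\mathbb R$, let
\[
Q(c,b)=c^{12}-bc^{11},\qquad V(c,b)=c^{11}\,(c^{22}-2bc^{12}+b^2c^{11}).
\]
With $\widehat C_j(b)=\sqrt k\,Q(\widehat c_j,b)$ and
$\widehat V_j(b)=V(\widehat c_j,b)$, the statistic of RTT is
\[
\widehat T^n(b)=\sqrt{\frac h2}\,\sum_{j=2}^N\widehat T_j(b),\qquad
\widehat T_j(b)=\frac{\widehat C_j(b)^2-\widehat V_j(b)}{\widehat V_{j-1}(b)} .
\]
Ratios with a zero denominator may be defined arbitrarily. The limit under the
alternative is expressed through
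\[
L(b)=\frac1{\sqrt2}\int_0^1
\frac{(\beta_s-b)^2\sigma_s^2}{(\beta_s-b)^2\sigma_s^2+\ts_s^2}\,ds .
\]

\subsection{Testing for a known constant beta}

\begin{thm}\label{thm:known}
Let Assumption A hold, and let $k_n\to\infty$ and $k_n/n\to0$.
\begin{itemize}
\item[(a)] If $\varpi\in\big(\frac1{2(2-r)},\frac12\big)$ and
$k_n^{-1}n^{2-(4-r)\varpi}\to0$, then $\widehat T^n(\beta_0)\toL Z$ on $\Omega^c$.
\item[(b)] If $k_n^{-1}n^{1-(2-r)\varpi}\to0$, then
$(nk_n)^{-1/2}\,\widehat T^n(\beta_0)\toP L(\beta_0)$.
\end{itemize}
\end{thm}

Part (b) holds on all of $\Omega$, and in particular on the alternative
$\Omega\setminus\Omega^c$. In part (a), RTT also assume $k_n^{-1}n^{1/4}\to0$. Dropping
this condition admits smaller blocks whenever $r<1/2$ and $\varpi$ is close to $1/2$.

\subsection{Testing for unknown constant beta}

When the level of beta is unknown, it is replaced by the pooled estimator
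$\widehat\beta_n$, whose target is $\overline\beta$:
\[
\widehat\beta_n=\frac{\sum_{i=1}^n(\widehat\zeta_i\widehat\zeta_i^\top)^{12}}
{\sum_{i=1}^n(\widehat\zeta_i\widehat\zeta_i^\top)^{11}},\qquad
\overline\beta=\frac{\int_0^1\beta_s\sigma_s^2\,ds}{\int_0^1\sigma_s^2\,ds}.
\]

\begin{thm}\label{thm:unknown}
Let Assumption A hold, and let $k_n\to\infty$ and $k_n/n\to0$.
\begin{itemize}
\item[(a)] If $\varpi\in\big(\frac1{2(2-r)},\frac12\big)$ and
$k_n^{-1}n^{2-(4-r)\varpi}\to0$, then $\widehat T^n(\widehat\beta_n)\toL Z$ on
$\Omega^c$.
\item[(b)] If $k_n^{-1}n^{1-(2-r)\varpi}\to0$, then
$(nk_n)^{-1/2}\,\widehat T^n(\widehat\beta_n)\toP L(\overline\beta)$.
\end{itemize}
\end{thm}

The proof uses only that $\widehat\beta_n$ is $\sqrt n$-consistent in part (a) and
consistent in part (b). Its limit law plays no role.

\section{Conclusion}\label{sec:concl}

The limit theory of the constant beta test rests on two facts. The block covariance
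matrices are uniformly close to their population counterparts, and under the null the
numerators are centered up to $o(\sqrt{k_n/n})$. Every other approximation of the
continuous part needs no rate. The only lower bounds on the block size that remain come
from the removal of jumps.

\section{Proofs}\label{sec:proofs}

The letter $K$ denotes constants that do not depend on $n$, $i$ or $j$, and all $o(\cdot)$
and $O(\cdot)$ terms are uniform in $i$ and $j$. For vectors and matrices, $|\cdot|$ is
the largest absolute entry, and $\|\cdot\|_p$ is the $L^p(\PP)$ norm. Block $j$ starts at
time $s_j=(j-1)h$. We write $\sigma_{(j)}=\sigma_{s_j}$, $\ts_{(j)}=\ts_{s_j}$,
$\E_{(j)}=\E(\cdot\,|\F_{s_j})$ and $\E_{i-1}=\E(\cdot\,|\F_{(i-1)/n})$. The symbol
$\int_i$ denotes an integral over $((i-1)/n,i/n]$. Note that $Nh\le1$ and $Nh\to1$.

In terms of $u$, the rate conditions in the theorems read
\begin{align}
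\text{parts (a):}&\qquad \sqrt n\,u^{2-r}\to0\quad\text{and}\quad n^2u^{4-r}/k\to0,
\label{eq:rateA}\\
\text{parts (b):}&\qquad n\,u^{2-r}/k\to0.\label{eq:rateB}
\end{align}
Since $nu^2\to\infty$, condition \eqref{eq:rateA} implies \eqref{eq:rateB}.

We use Burkholder's inequality in the following form. For martingale differences $D_i$
and $p\ge2$,
\begin{equation}\label{eq:burk}
\big\|\sqrt k\,[D]_j\big\|_p\le K_p\max_{i\in I_j}\|D_i\|_p .
\end{equation}
A family of random variables is called \emph{tame} if it is bounded in $L^p$ for every
$p<\infty$. Sums, products and block averages of tame families are tame.

\subsection{Localization and change of measure}

It suffices to prove the theorems for models that agree with the given one on $[0,1]$
with probability arbitrarily close to one. By the usual localization (Jacod and Protter,
2012, Lemma 4.4.9), we may therefore assume that all coefficients in \eqref{eq:XY} and
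\eqref{eq:vol} are bounded, and that the jump coefficients are dominated at all times by
deterministic functions $\gamma$, $\gamma'$ with $\int(\gamma^r+\gamma'^{\,2})\,dx<\infty$.
We may also assume that $|\sigma|$ and $|\ts|$ are bounded away from zero. (Stop each
volatility when its modulus first falls below $2/m$, and suppress a jump that would take
the modulus below $1/m$. Such jumps have size at least $1/m$, so this changes the drift
by a bounded amount. If the initial modulus is below $2/m$, use the constant $1$.)

In parts (a) we may assume $\beta\equiv\beta_0$. Indeed, on $\Omega^c$ the integral
$\int(\beta_s-\beta_0)\sigma_s\,dW_s$ has zero quadratic variation on $[0,1]$. Replacing
$\beta$ by $\beta_0$ in \eqref{eq:XY} thus leaves the data on $\Omega^c$ unchanged.

Next we remove the drifts. The process
$\theta=\big(\alpha^X/\sigma,\ (\alpha^Y-\beta\alpha^X)/\ts\big)^\top$ is bounded. Define
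the equivalent probability
\[
d\PP'=\exp\Big(-\int_0^1\theta_s^\top d\mathbf W_s
-\frac12\int_0^1\theta_s^\top\theta_s\,ds\Big)\,d\PP .
\]
By Girsanov's theorem (Jacod and Shiryaev, 2003, Section III.3),
$\mathbf W+\int\theta\,ds$ is a Brownian motion under $\PP'$. The measure $\mu$ keeps its
compensator, because the density process is continuous. In terms of the new Brownian
motion, \eqref{eq:XY} holds without drifts, and \eqref{eq:vol} still holds with bounded
coefficients. Convergence in probability is the same under $\PP$ and $\PP'$. For parts (a)
we will show that the statistic $T_n$ satisfies
\begin{equation}\label{eq:mix}
\E[\psi f(T_n)]\to\E[\psi]\,\E f(Z)\qquad
\text{for all $\psi\in L^1$ and all bounded continuous $f$.}
\end{equation}
Property \eqref{eq:mix} under $\PP'$, applied to $\psi=1_F\,d\PP/d\PP'$, gives the claim
under $\PP$. So we may assume $\alpha^X=\alpha^Y=0$.

Now $(X,Y)^\top=(X_0,Y_0)^\top+M+J$, where $J=(J^X,J^Y)^\top$ and $M$ is a continuous
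martingale with spot covariance matrix
\[
c_t=\begin{pmatrix}\sigma_t^2&\beta_t\sigma_t^2\\
\beta_t\sigma_t^2&\beta_t^2\sigma_t^2+\ts_t^2\end{pmatrix}.
\]
This matrix is bounded, and $\det c_t=\sigma_t^2\ts_t^2$ is bounded away from zero. Hence
there is a constant $\lambda>0$ such that $2\lambda I\le c_t\le(2\lambda)^{-1}I$. We also
have, for $v\in\{\sigma,\ts\}$ and $0\le s\le t\le1$,
\begin{equation}\label{eq:basic}
\|v_t-v_s\|_2+\|v_t^2-v_s^2\|_2\le K\sqrt{t-s},\qquad
\E_{i-1}|\Delta_iJ|^r\le K/n .
\end{equation}
The first bound is the isometry for the stochastic integrals in \eqref{eq:vol}. The
second follows from $|\Delta_iJ|^r\le\int_i\int\gamma^r\,d\mu$, which holds because
$x\mapsto|x|^r$ is subadditive.

\subsection{Preliminary results}

Let $\zeta_i=\sqrt n\,\Delta_iM$. By the Burkholder--Davis--Gundy inequality,
$\E_{i-1}|\zeta_i|^p\le K_p$ for every $p$. The whole effect of jumps and truncation is
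contained in
\[
\eps_i=\widehat\zeta_i\widehat\zeta_i^\top-\zeta_i\zeta_i^\top .
\]

\begin{lema}\label{lem:trunc}
We have $\E_{i-1}|\eps_i|\le Ku^{2-r}$ and $\E_{i-1}|\eps_i|^2\le Knu^{4-r}$.
\end{lema}

\noindent\textbf{Proof of Lemma~\ref{lem:trunc}.}
Suppose first that $|\Delta_iM|\le u/2$. If the increment is kept, then
$|\Delta_iJ|\le3u/2$ and $|\eps_i|\le\frac32nu|\Delta_iJ|$. If it is discarded, then
$|\Delta_iJ|>u/2$ and $|\eps_i|\le nu^2/4$. In both cases
$|\eps_i|\le3nu\,(u\wedge|\Delta_iJ|)$. If instead $|\Delta_iM|>u/2$, then
$|\eps_i|\le nu^2+|\zeta_i|^2\le5|\zeta_i|^2$. Thus, for $p=1,2$,
\[
|\eps_i|^p\le Kn^pu^{2p-r}|\Delta_iJ|^r+K|\zeta_i|^{2p}1_{\{|\zeta_i|>\sqrt n\,u/2\}} .
\]
Apply \eqref{eq:basic} to the first term. Since $\sqrt n\,u$ grows like a positive power
of $n$, Markov's inequality shows that the conditional mean of the second term is
$O(n^{-q})$ for every $q$.\qedd

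\begin{lema}\label{lem:unif}
We have $\widehat\beta_n-\overline\beta=O_\PP(n^{-1/2}+u^{2-r})$. If \eqref{eq:rateB}
holds, then also
\[
\max_{j\le N}|\widehat c_j-\overline c_j|\toP0,\qquad\text{where}\quad
\overline c_j=\frac1h\int_{s_j}^{s_{j+1}}c_s\,ds .
\]
\end{lema}

\noindent\textbf{Proof of Lemma~\ref{lem:unif}.}
Write $\widehat\zeta_i\widehat\zeta_i^\top=n\int_ic_s\,ds+D_i+\eps_i$, where the
$D_i=\zeta_i\zeta_i^\top-n\int_ic_s\,ds$ are tame martingale differences. Averaging over
$i\le n$ and using Lemma~\ref{lem:trunc} gives
\[
\frac1n\sum_{i\le n}\widehat\zeta_i\widehat\zeta_i^\top
=\int_0^1c_s\,ds+O_\PP(n^{-1/2}+u^{2-r}),
\]
which proves the first claim. Averaging over a block gives
$\widehat c_j-\overline c_j=[D]_j+[\eps]_j$. By \eqref{eq:burk} and Lemma~\ref{lem:trunc},
\[
\E\max_j|[D]_j|^p\le K_p\,nk^{-p/2},\qquad
\E\max_j|[\eps]_j|\le\frac1k\sum_{i\le n}\E|\eps_i|\le K\,\frac{nu^{2-r}}k .
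\]
The second bound tends to zero by \eqref{eq:rateB}. So does the first for large $p$,
because \eqref{eq:rateB} forces $k$ to exceed a positive power of $n$.\qedd

\medskip
Under \eqref{eq:rateB}, the event
$\Omega_n=\{\lambda I\le\widehat c_j\le\lambda^{-1}I\text{ for all }j\le N\}$ therefore
has probability tending to one, and
\begin{equation}\label{eq:lower}
\widehat V_j(b)\ge\lambda^2\qquad\text{on $\Omega_n$, for all $j\le N$ and all
$b\in\mathbb R$.}
\end{equation}

The last lemma concerns the Brownian motion alone. Put $\xi_i=\sqrt n\,\Delta_iW$ and
$\eta_i=\sqrt n\,\Delta_i\tW$, and
\[
G_j=\sqrt k\,[\xi\eta]_j,\qquad S_n=\sqrt{\frac h2}\,\sum_{j=2}^N(G_j^2-1).
\]

\begin{lema}\label{lem:clt}
Any sequence $T_n=S_n+o_\PP(1)$ satisfies \eqref{eq:mix}.
\end{lema}

\noindent\textbf{Proof of Lemma~\ref{lem:clt}.}
The $G_j$ are i.i.d.\ and tame, with $\E G_j^2=1$ and $\E G_j^4=3+6/k$. Fix
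$t\in\mathbb R$ and a step function $g:[0,1]\to\mathbb R^2$, and let
$H=\int_0^1g^\top d\mathbf W$. Up to $o_\PP(1)$, the variable $tS_n+H$ is the sum over
$2\le j\le N$ of the independent centered terms
\[
t\sqrt{h/2}\,(G_j^2-1)+\int_{s_j}^{s_{j+1}}g^\top d\mathbf W .
\]
Their fourth moments are $O(h^2)$. The two parts of each term are uncorrelated, since one
is even in $\mathbf W$ and the other is odd. Lyapunov's theorem gives
$tS_n+H\toL\mathcal N(0,t^2+\E H^2)$, and hence
\[
\E[\psi e^{\mathrm itT_n}]\to e^{-t^2/2}\,\E\psi\qquad\text{for }\psi=e^{\mathrm iH}.
\]
These $\psi$ span a dense subspace of $L^1(\sigma(\mathbf W))$, so the same limit holds
for all $\psi$ in that space. As $S_n$ is a function of $\mathbf W$ and
$T_n-S_n\toP0$, conditioning on $\mathbf W$ extends it to every $\psi\in L^1(\F)$.
L\'evy's continuity theorem, applied for probability densities $\psi$, and linearity in
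$\psi$ now give \eqref{eq:mix}.\qedd

\subsection{Proof of parts (a) of Theorems~\ref{thm:known} and \ref{thm:unknown}}

Here $\beta\equiv\beta_0$, so $\zeta_i=(x_i,\ \beta_0x_i+y_i)^\top$ with
$x_i=\sqrt n\int_i\sigma\,dW$ and $y_i=\sqrt n\int_i\ts\,d\tW$. Set
\[
A_j=[x^2]_j,\qquad B_j=[y^2]_j,\qquad C_j=\sqrt k\,[xy]_j,\qquad U_j=C_j^2-A_jB_j .
\]
The products $x_iy_i$ are martingale differences, so all these families are tame by
\eqref{eq:burk}. Their empirical counterparts are
\[
\widehat A_j=\widehat c_j^{11},\quad
\widehat B_j=\widehat c_j^{22}-2\beta_0\widehat c_j^{12}+\beta_0^2\widehat c_j^{11},\quad
\widehat C_j=\widehat C_j(\beta_0),\quad
\widehat V_j=\widehat A_j\widehat B_j,\quad
\widehat U_j=\widehat C_j^2-\widehat V_j .
\]
The weight
\[
w_j=1/(\widehat V_{j-1}\vee\lambda^2)
\]
is bounded and $\F_{s_j}$-measurable. By \eqref{eq:lower},
$\widehat T_j(\beta_0)=w_j\widehat U_j$ on $\Omega_n$.

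\medskip\noindent\textit{Step 1: removing jumps and truncation.}
The differences $\widehat A_j-A_j$, $\widehat B_j-B_j$ and $(\widehat C_j-C_j)/\sqrt k$
are linear combinations of the entries of $[\eps]_j$, with bounded coefficients. Split
$\eps_i$ into $\eps_i-\E_{i-1}\eps_i$ and $\E_{i-1}\eps_i$. Then \eqref{eq:burk},
Lemma~\ref{lem:trunc} and \eqref{eq:rateA} give
\begin{equation}\label{eq:jumps}
\|\widehat A_j-A_j\|_2+\|\widehat B_j-B_j\|_2+\|\widehat C_j-C_j\|_2
\le K\big(\sqrt{nu^{4-r}}+\sqrt k\,u^{2-r}\big)=o(\sqrt h).
\end{equation}
In particular $\widehat A_j$, $\widehat B_j$ and $\widehat C_j$ are bounded in $L^2$. By
the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:jumps2}
\|\widehat V_j-A_jB_j\|_1+\|\widehat U_j-U_j\|_1=o(\sqrt h).
\end{equation}

\medskip\noindent\textit{Step 2: the numerators are almost centered.} We show that
\begin{equation}\label{eq:center}
\|\E_{(j)}U_j\|_1\le K(h+n^{-1/2})=o(\sqrt h).
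\end{equation}
Let $\mathrm{cov}(z,z')=[zz']_j-[z]_j[z']_j$ be the sample covariance in block $j$.
Martingale differences are orthogonal, so $\E_{(j)}C_j^2=\E_{(j)}[x^2y^2]_j$. That is,
\[
\E_{(j)}U_j=\E_{(j)}\mathrm{cov}(x^2,y^2).
\]
By It\^o's formula, for $i\in I_j$,
\begin{equation}\label{eq:ito}
x_i^2=\sigma_{(j)}^2+a_i+m_i,\qquad y_i^2=\ts_{(j)}^2+\widetilde a_i+\widetilde m_i .
\end{equation}
Here $a_i=n\int_i(\sigma_s^2-\sigma_{(j)}^2)\,ds$, and $m_i$ is a tame stochastic integral
with respect to $W$ over the $i$th interval. The terms $\widetilde a_i$ and
$\widetilde m_i$ are the analogues for $\ts$ and $\tW$. By \eqref{eq:basic} and
\eqref{eq:burk},
\begin{equation}\label{eq:am}
\|a_i\|_2+\|\widetilde a_i\|_2\le K\sqrt h,\qquad
\|[m]_j\|_2+\|[\widetilde m]_j\|_2\le K/\sqrt k .
\end{equation}
Terms that do not depend on $i$ drop out of a sample covariance, so
\[
\mathrm{cov}(x^2,y^2)=\mathrm{cov}(m,\widetilde m)+\mathrm{cov}(a,\widetilde a)
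+\mathrm{cov}(a,\widetilde m)+\mathrm{cov}(m,\widetilde a).
\]
The first term has conditional mean zero, because integrals with respect to $W$ and $\tW$
are orthogonal. The second is $O(h)$ in $L^1$. In the third,
$\|[a]_j[\widetilde m]_j\|_1\le K\sqrt{h/k}=Kn^{-1/2}$. Moreover, as
$\E_{i-1}\widetilde m_i=0$,
\[
\E_{i-1}(a_i\widetilde m_i)
=\E_{i-1}\Big(\widetilde m_i\;n\!\int_i(\sigma_s^2-\sigma_{(i-1)/n}^2)\,ds\Big),
\]
which is $O(n^{-1/2})$ in $L^1$ by \eqref{eq:basic}. The fourth term is symmetric to the
third. This proves \eqref{eq:center}.

\medskip\noindent\textit{Step 3: Gaussian approximation.}
For tame families, write $R\approx R'$ if $\|R-R'\|_1=o(1)$. By interpolation the same
then holds in every $L^p$, so $\approx$ respects sums and products.

By \eqref{eq:basic} and the It\^o isometry, $x_i\approx\sigma_{(j)}\xi_i$ and
$y_i\approx\ts_{(j)}\eta_i$ for $i\in I_j$. Applying \eqref{eq:burk} to the martingale
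differences $x_iy_i-\sigma_{(j)}\ts_{(j)}\xi_i\eta_i$, and using
\eqref{eq:ito}--\eqref{eq:am}, we get
\[
C_j\approx\sigma_{(j)}\ts_{(j)}G_j,\qquad A_j\approx\sigma_{(j)}^2,\qquad
B_j\approx\ts_{(j)}^2 .
\]
With \eqref{eq:jumps2} and \eqref{eq:basic} this yields
$\|\widehat V_{j-1}-\sigma_{(j)}^2\ts_{(j)}^2\|_1=o(1)$. The map
$z\mapsto1/(z\vee\lambda^2)$ is Lipschitz and $\sigma^2\ts^2=\det c\ge\lambda^2$, so
$w_j\approx\sigma_{(j)}^{-2}\ts_{(j)}^{-2}$. Multiplying out,
\[
\rho_j:=w_jU_j-(G_j^2-1)\approx0 .
\]

\medskip\noindent\textit{Step 4: known beta.}
The variable $\rho_j$ is $\F_{s_{j+1}}$-measurable, and
$\E_{(j)}\rho_j=w_j\E_{(j)}U_j$. Hence the $\rho_j-\E_{(j)}\rho_j$ are orthogonal, and
Steps 1--3 give
\[
\Big\|\sqrt h\sum_{j=2}^N\big(w_j\widehat U_j-(G_j^2-1)\big)\Big\|_1
\le K\sqrt h\sum_{j=2}^N\big(\|\widehat U_j-U_j\|_1+\|\E_{(j)}U_j\|_1\big)
+\Big(h\sum_{j=2}^N\|\rho_j\|_2^2\Big)^{1/2}\to0 .
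\]
Thus $\widehat T^n(\beta_0)=S_n+o_\PP(1)$, and Lemma~\ref{lem:clt} proves
Theorem~\ref{thm:known}(a).

\medskip\noindent\textit{Step 5: estimated beta.}
By Lemma~\ref{lem:unif} and \eqref{eq:rateA}, the error $e=\widehat\beta_n-\beta_0$ is
$O_\PP(n^{-1/2})$. Expanding the squares gives the identities
\[
\widehat C_j(\widehat\beta_n)^2=\widehat C_j^2+kd_j,\qquad
\widehat V_j(\widehat\beta_n)=\widehat V_j+d_j,\qquad
d_j=e^2\widehat A_j^2-2e\widehat A_j\widehat C_j/\sqrt k .
\]
We work on $\Omega_n\cap\{\sqrt k\,|e|\le1\}$, an event whose probability tends to one.
There
\begin{equation}\label{eq:plug}
\widehat T_j(\widehat\beta_n)-\widehat T_j(\beta_0)
=(k-1)w_jd_j-\frac{\big(\widehat U_j+(k-1)d_j\big)\,d_{j-1}}
{\widehat V_{j-1}\,\widehat V_{j-1}(\widehat\beta_n)} .
\end{equation}
On this event $\widehat A_j$, $\widehat B_j$ and $\widehat C_j/\sqrt k$ are bounded, so
$|d_j|\le K|e|$ and $k|d_j|\le K(1+|\widehat C_j|)$. By \eqref{eq:lower}, the last term
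in \eqref{eq:plug} is at most $K|e|(1+\widehat C_j^2)$ in absolute value. Summed over $j$
and multiplied by $\sqrt h$, it is $O_\PP((nh)^{-1/2})=O_\PP(k^{-1/2})$.

For the first term in \eqref{eq:plug}, we have
\[
\sqrt h\,k\sum_{j=2}^Nw_jd_j
=\sqrt h\,(ne^2)\;h\sum_{j=2}^Nw_j\widehat A_j^2
-2(\sqrt n\,e)\;h\sum_{j=2}^Nw_j\widehat A_j\widehat C_j .
\]
The first summand is $O_\PP(\sqrt h)$. In the second,
$\|\widehat A_j\widehat C_j-\sigma_{(j)}^2C_j\|_1=o(1)$ by \eqref{eq:jumps} and Step 3.
The variables $w_j\sigma_{(j)}^2C_j$ are martingale differences bounded in $L^2$, so
$h\sum_jw_j\sigma_{(j)}^2C_j=O_\PP(\sqrt h)$. Hence
$\widehat T^n(\widehat\beta_n)=\widehat T^n(\beta_0)+o_\PP(1)=S_n+o_\PP(1)$, and
Lemma~\ref{lem:clt} proves Theorem~\ref{thm:unknown}(a).\qedd

\subsection{Proof of parts (b) of Theorems~\ref{thm:known} and \ref{thm:unknown}}

Let $(b_n,b)$ be either $(\beta_0,\beta_0)$ or $(\widehat\beta_n,\overline\beta)$. By
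Lemma~\ref{lem:unif}, $|b_n-b|+\max_j|\widehat c_j-\overline c_j|\toP0$. It suffices to
argue along subsequences on which this convergence is almost sure, and we fix such a path.
We have
\[
\frac{\widehat T^n(b_n)}{\sqrt{nk}}=\frac1{\sqrt2}\int_0^1f_n(t)\,dt,\qquad
f_n(t)=\sum_{j=2}^N
\frac{Q(\widehat c_j,b_n)^2-V(\widehat c_j,b_n)/k}{V(\widehat c_{j-1},b_n)}\,
1_{(s_j,s_{j+1}]}(t).
\]
For large $n$ the path lies in $\Omega_n$, so the $f_n$ are uniformly bounded by
\eqref{eq:lower}. Let $t\in(0,1)$ be a continuity point of $c$, and let $j=j_n(t)$ be the
block containing $t$. Then $\widehat c_j$ and $\widehat c_{j-1}$ both tend to $c_t$, so
\[
f_n(t)\to\frac{Q(c_t,b)^2}{V(c_t,b)}
=\frac{(\beta_t-b)^2\sigma_t^2}{(\beta_t-b)^2\sigma_t^2+\ts_t^2}.
\]
A c\`adl\`ag path has at most countably many discontinuities. Dominated convergence
therefore gives the limit $L(b)$.\qedd

\section*{References}
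\begin{small}
\begin{description}
\item Bollerslev, T., J. Li, and Y. Ren (2024). Optimal inference for spot regressions.
\emph{American Economic Review} 114, 678--708.
\item Jacod, J., J. Li, and Z. Liao (2021). Volatility coupling.
\emph{Annals of Statistics} 49, 1982--1998.
\item Jacod, J. and P. Protter (2012). \emph{Discretization of Processes}. Springer.
\item Jacod, J. and M. Rosenbaum (2013). Quarticity and other functionals of volatility:
efficient estimation. \emph{Annals of Statistics} 41, 1462--1484.
\item Jacod, J. and A. N. Shiryaev (2003). \emph{Limit Theorems for Stochastic Processes}
(2nd ed.). Springer.
\item Li, J., V. Todorov, and G. Tauchen (2017). Adaptive estimation of continuous-time
regression models using high-frequency data. \emph{Journal of Econometrics} 200, 36--47.
\item Mancini, C. (2009). Non-parametric threshold estimation for models with stochastic
diffusion coefficient and jumps. \emph{Scandinavian Journal of Statistics} 36, 270--296.
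\item Mykland, P. A. and L. Zhang (2009). Inference for continuous semimartingales
observed at high frequency. \emph{Econometrica} 77, 1403--1445.
\item Rei{\ss}, M., V. Todorov, and G. Tauchen (2015). Nonparametric test for a constant
beta between It\^o semi-martingales based on high-frequency data. \emph{Stochastic
Processes and their Applications} 125, 2955--2988. arXiv:1403.0349.
\end{description}
\end{small}

\end{document}
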